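\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{main}{Main Theorem}

\def\Q{\mathbb{Q}}
\def\Pee{\mathbb{P}}
\def\Aff{\mathbb{A}}
\def\Gm{\mathbb{G}_m}
\def\ov{\overline}
\def\Br{\operatorname{Br}}
\def\Tr{\operatorname{Tr}}

\title{The Fibration Method and Intersections of Two Quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section*{Introduction}

Let $k$ be a number field and let $X$ be a smooth projective rationally connected
variety over $k$. We say that $X$ \textsl{satisfies} (BM) if $X(k)$ is dense in the
Brauer--Manin set $X(\mathbf{A}_k)^{\Br}$. Colliot-Th\'el\`ene has conjectured that this
is always so. The main inductive approach to the conjecture leads to the
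\textsl{fibration problem}: if $f\colon X\to \Pee^1$ has rationally connected generic
fiber, and almost all fibers over rational points satisfy (BM), does $X$ satisfy (BM)?
Its difficulty is measured by the \textsl{rank} of $f$, the total degree of the closed
points whose fibers are not split. Here a scheme over a field is \textsl{split} if it has
a geometrically integral open subscheme.

The answer is yes in rank at most one, by Harari \cite{Ha1,Ha2}, and in rank two and
various cases of rank three, by Harpaz, Wei and Wittenberg \cite{HWW}. For $k=\Q$,
analytic methods give more. Any rank is allowed if the non-split fibers lie over rational
points \cite{HW1,Ma}, and further cases are due to Browning and Schindler \cite{BS} and
to Shute \cite{Sh}. In this paper we solve the problem, unconditionally and over every
number field, in rank four when the bad fibers are split by quadratic extensions, and in
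a range of such cases of rank five, six and seven.

Given a finite closed subset $M$ of $\Pee^1$, call $f$ \textsl{quadratic} over $M$ if,
for each $m\in M$, the fiber $X_m$ becomes split over $k(m)(\sqrt{\delta_m})$ for some
$\delta_m\in k(m)^*$. Call it \textsl{uniformly quadratic} over $M$ if all of the
$\delta_m$ can be taken equal to one element of $k^*$.

\begin{main} Let $X$ be a smooth projective variety over $k$ and let
$f\colon X\to\Pee^1$ be a morphism with rationally connected generic fiber. Suppose that
$X_c$ satisfies {\rm (BM)} for all but finitely many $c\in\Pee^1(k)$, and that the
non-split fibers lie over $M_4\cup M_2\cup M_1$, where the $M_i$ are disjoint closed
subsets with $\deg M_i\leq i$. Then $X$ satisfies {\rm (BM)} in each of the following
cases:
\begin{enumerate}
\item[\rm (i)] $M_2=\emptyset$, and $f$ is quadratic over $M_4\cup M_1$.
\item[\rm (ii)] $M_1=\emptyset$, and $f$ is uniformly quadratic over $M_4$ and quadratic
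over $M_2$.
\item[\rm (iii)] $f$ is uniformly quadratic over each of $M_4$, $M_2$ and $M_1$, for three
possibly different quadratic fields.
\item[\rm (iv)] $M_2=\emptyset$, and $f$ is uniformly quadratic over $M_4$. No condition
is imposed over $M_1$.
\end{enumerate}
\end{main}

Conic bundles are quadratic everywhere, and the closest earlier work concerns them. Those
of rank four satisfy (BM) by Colliot-Th\'el\`ene, Sansuc and Swinnerton-Dyer
\cite{CTSSD}, Salberger, and Colliot-Th\'el\`ene \cite{CT1}, and those of rank five by
Salberger and Skorobogatov \cite{SS}. The surfaces $y^2-az^2=P_4(t)P_2(t)$, with
$\deg P_i=i$, were treated by Swinnerton-Dyer \cite{SD}; see also \cite[Chapter 7]{Sk2}.
Our theorem places no restriction on the geometry of the smooth fibers beyond rational
connectedness. In particular they may have nontrivial Brauer groups and may fail the
Hasse principle.

The proof has two parts. We first pull $f$ back to a torus bundle over $\Pee^1$, chosen so
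that the bad fibers become split. For four quadratic fibers this bundle is an open subset
of an intersection of two quadrics in $\Pee^7$, and we extend Harari's theorem to such a
base. We then treat further bad fibers by drawing a rational curve through a variable
point of the base. This divides the non-split locus between two fibrations of smaller
rank.

Several ingredients come from earlier papers. The torus bundle is the one used in
\cite{CTSk} and \cite[\S 9]{HW1}. The pencil of tangent hyperplane sections in Section 2
appears in \cite{CTSSD}. The passage from zero-cycles to points by the Amer--Brumer
theorem was used for conic bundles by Salberger and Colliot-Th\'el\`ene. The search in
Section 5 for a member of the pencil with three hyperbolic planes follows an idea of
Heath-Brown \cite{HB}, with the local step done as in \cite{CT2}.

We do not solve the fibration problem in general. The first cases which our argument does
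not reach are these:
\begin{enumerate}
\item Does the theorem hold if $f$ is quadratic over a single closed point of degree five?
\item Can the word ``uniformly'' be removed from (ii)?
\item Is there an analogue in rank four for splitting fields of arbitrary degree?
\end{enumerate}

\section{Some results on split fibers}

Varieties are geometrically integral. A variety is called rationally connected, or is
said to satisfy (BM), if this is true of a smooth projective model. For rationally
connected varieties the Brauer group of such a model is finite modulo constants, and (BM)
is a stable birational invariant \cite[\S 6]{CTPS}.

Let $B$ be a smooth variety. By a \textsl{fibration} over $B$ we mean a smooth morphism of
varieties $Z\to B$, not necessarily proper or surjective, whose generic fiber is
rationally connected. It is \textsl{admissible} if its fibers over the rational points of
some dense open subset of $B$ satisfy (BM). If $B$ is rationally connected, then so is $Z$
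\cite{GHS}. In the Main Theorem we may replace $X$ by the smooth locus of $f$, so the
theorem is really a statement about admissible fibrations over $\Pee^1$.

A fibration is \textsl{split in codimension one} if its fibers over all points of
codimension one are split. A geometrically integral open subset of a fiber spreads out.
Hence such a fibration has split fibers at all points outside a closed subset of
codimension at least two.

We shall quote three theorems. The first is due to Harari \cite{Ha1,Ha2}; the geometric
section required there exists by \cite{GHS}.

\begin{theorem}\label{harari} An admissible fibration over $\Aff^n$ which is split in
codimension one satisfies {\rm (BM)}.
\end{theorem}

The other two are due to Harpaz and Wittenberg, \cite[\S 2]{HW2} and \cite[\S 8]{HW1}
respectively.

\begin{theorem}\label{descent} Let $Z$ be a smooth rationally connected variety, not
necessarily proper, and let $Y\to Z$ be a torsor under a torus $T$. If the twists of $Y$
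by all classes in $H^1(k,T)$ satisfy {\rm (BM)}, then so does $Z$.
\end{theorem}

\begin{theorem}\label{cycles} Let $Y\to\Pee^1$ be a morphism from a smooth projective
variety, whose generic fiber is birational to a torsor under a torus. If
$Y(\mathbf{A}_k)^{\Br}\neq\emptyset$, then $Y$ has a zero-cycle of degree one.
\end{theorem}

A fibration $Y$ over a dense open subset of $B$ can be extended over $B$ as follows. Embed
$Y$ as an open subset in a smooth variety $\ov Y$ which is proper over $B$, and take the
smooth locus $\widehat Y$ of $\ov Y\to B$. We call $\widehat Y$ a \textsl{completion} of
$Y$. The next lemma is a form of Skorobogatov's criterion \cite{Sk1}.

\begin{lemma}\label{criterion} Let $\beta\in B$ have codimension one, and let $\kappa$ be
a finite extension of $k(\beta)$. Then $\widehat Y_\beta$ is split over $\kappa$ in
either of the following cases:
\begin{enumerate}
\item[\rm (i)] There is a discrete valuation ring $R$ dominating $\mathcal{O}_{B,\beta}$,
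with ramification index one and with residue field a regular extension of $\kappa$, such
that the generic fiber of $\ov Y$ has a point over the fraction field of $R$.
\item[\rm (ii)] There are a fibration $Z\to B$, with $Z_\beta$ split over $\kappa$, and a
rational map $Z\dashrightarrow Y$ over $B$.
\end{enumerate}
\end{lemma}
\begin{proof} (i) The point extends over $R$ by properness. Let $y\in\ov Y$ be the image of
the closed point. A uniformizer at $\beta$ does not lie in $\mathfrak{m}_y^2$, so the
fiber is regular at $y$, and $y\in\widehat Y$. Thus $\widehat Y_\beta\otimes\kappa$ has a
point over a regular extension of $\kappa$. The connected component through this point is
geometrically integral.

(ii) Choose an unramified extension $R_1$ of $\mathcal{O}_{B,\beta}$ with residue field
$\kappa$. Apply (i) to the local ring of $Z\times_B\operatorname{Spec}R_1$ at the generic
point of a geometrically integral component of the closed fiber.
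\end{proof}

The following construction will be used to lower the rank. Let $Z\to B$ be an admissible
fibration over a rationally connected base, and let $U\subseteq B$ be open and dense. A
\textsl{pointed family of curves} is a morphism $e\colon U\times\Pee^1\to B$ with
$e(\beta,0)=\beta$. Put $e_\beta=e(\beta,\cdot)$. Since this curve passes through $\beta$,
the pullback $e_\beta^*Z$ is an admissible fibration over $\Pee^1$ for general
$\beta\in U(k)$. In the same way, using \cite{GHS}, we see that the composite
$e^*Z\to U\times\Pee^1\to U$ is a fibration, with fibers $e_\beta^*Z$. Let $Z'\to B$ be a
completion of it.

\begin{lemma}\label{curves} With this notation:
\begin{enumerate}
\item[\rm (i)] If $Z'$ satisfies {\rm (BM)}, then so does $Z$.
\item[\rm (ii)] If $\beta\in B$ has codimension one, every finite extension of $k(\beta)$
which splits $Z_\beta$ also splits $Z'_\beta$.
\item[\rm (iii)] If $\beta\in U$, and $Z$ has a split fiber over the image under $e_\beta$
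of the generic point of $\Pee^1_{k(\beta)}$, then $Z'_\beta$ is split.
\end{enumerate}
\end{lemma}
\begin{proof} Restriction to $U\times\{0\}$ gives a section of $e^*Z\to Z$ over $Z|U$. We
may therefore choose smooth projective models $Z_1$, $Z_3$ of $Z$ and $Z_2$ of $Z'$, with
morphisms $Z_1\to Z_2\to Z_3$ whose composite is birational. The Brauer--Manin set of $Z_3$
is open, so the image of that of $Z_1$ is dense in it. This image is contained in the image
of $Z_2(\mathbf{A}_k)^{\Br}$, and hence in the closure of $Z_3(k)$. This proves (i).

The section commutes with the projections to $B$, so (ii) follows from
Lemma~\ref{criterion}. In (iii), $e_\beta^*Z$ is an open subset of $Z'_\beta$, and it is
smooth over $\Pee^1_{k(\beta)}$ with split generic fiber. Hence it is split over
$k(\beta)$.
\end{proof}

\section{Fibrations over an intersection of two quadrics}

The hypothesis of Theorem~\ref{harari} is not preserved by birational transformations of
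the base, so even for a rational base some argument is needed. The case of one quadric is
immediate.

\begin{lemma}\label{quadric} An admissible fibration over a smooth projective quadric $Q$
of positive dimension which is split in codimension one satisfies {\rm (BM)}.
\end{lemma}
\begin{proof} If $Q$ has no adelic point, there is nothing to prove. Otherwise $Q$ has a
rational point. The complement of the tangent hyperplane section at this point is an affine
space, and Theorem~\ref{harari} applies.
\end{proof}

Now let $V\subset\Pee^n$, $n\geq 6$, be the base locus of a pencil of quadratic forms
$q_\mu$, $\mu\in\Pee^1$. We assume that the general member is nondegenerate and that every
member over $\ov k$ has rank at least $5$. Then $V$ is geometrically integral
\cite[\S 1]{CTSSD}. Its singular points lie in the vertices of the degenerate members, so
they form a subset of codimension at least three. Write
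$\langle y,z\rangle_\mu=q_\mu(y+z)-q_\mu(y)-q_\mu(z)$.

Fix a smooth point $w$ of $V$, over any extension of $k$, and let $\mathbb{T}_w$ be the
embedded tangent space. Given $\mu$, let $q'$ be another member of the pencil, with bilinear
form $\langle\ ,\ \rangle'$. Let $w^\perp$ be the orthogonal of $w$ for $q_\mu$, and let
$Q_\mu\subset\Pee(w^\perp/w)$ be the quadric defined by $q_\mu$. It has rank at least $3$,
and so is geometrically integral, of dimension $n-3$. Let $H_\mu\subset Q_\mu$ be the
hyperplane section $\langle w,\cdot\rangle'=0$, and let $\Sigma_w\subseteq H_\mu$ be the
zero scheme of $q'$. Thus $\Sigma_w$ parametrizes the lines of $V$ through $w$. The formula
$$j_\mu(z)=q'(z)\,w-\langle w,z\rangle'\,z$$
defines a morphism $Q_\mu-\Sigma_w\to V$.

\begin{lemma}\label{project} The morphism $j_\mu$ contracts $H_\mu-\Sigma_w$ to $w$ and maps
$Q_\mu-H_\mu$ isomorphically onto $V_\mu=(V\cap\Pee(w^\perp))-\mathbb{T}_w$. If $q_\mu$ is
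nondegenerate, then $\Sigma_w$ has codimension two in $Q_\mu$.
\end{lemma}
\begin{proof} The first assertion follows from the formula, the inverse being projection
from $w$. If $q_\mu$ is nondegenerate, then $Q_\mu$ is smooth of dimension at least three,
and $H_\mu$ is geometrically integral. If $q'$ vanished on $H_\mu$, some form $q'-cq_\mu$
would vanish on $\mathbb{T}_w$, which has codimension two. That form would have rank at most
$4$.
\end{proof}

\begin{proposition}\label{twoquadrics} Suppose that $V$ has a smooth rational point. Then
$V(k)$ is Zariski dense, and every admissible fibration $Z$ over the smooth locus of $V$
which is split in codimension one satisfies {\rm (BM)}.
\end{proposition}
\begin{proof} Choose a smooth open subset $B\subseteq V$, with complement of codimension at
least two, over which all fibers of $Z$ are split. Assume for the moment that there is a
point $w\in B(k)$.

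The $V_\mu$ are the fibers of a morphism $V-\mathbb{T}_w\to\Pee^1$. Each is geometrically
integral and of codimension one in $V$. Hence each meets the open subset $B_1$ of
$B-\mathbb{T}_w$ on which this morphism is smooth. It follows that $Z|B_1\to\Pee^1$ is a
fibration all of whose fibers are split.

We claim that it is admissible. For general $\mu\in\Pee^1(k)$, the fiber over $\mu$ is
birational to $j_\mu^*(Z|B)$, an admissible fibration over the open subset $j_\mu^{-1}(B)$
of the smooth quadric $Q_\mu$. For general $\mu$, moreover, $V_\mu-B$ has codimension at
least two in $V_\mu$. Since $w\in B$, Lemma~\ref{project} shows that $j_\mu^{-1}(B)$ contains
every point of codimension one of $Q_\mu$. The claim now follows from Lemma~\ref{quadric}.
By Theorem~\ref{harari}, $Z$ satisfies (BM).

It remains to justify the assumption. Apply what we have proved to the identity map of the
smooth locus of $V$, for which the assumption holds by hypothesis. We find that $V$
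satisfies (BM). Its Brauer--Manin set is open and nonempty, so $V(k)$ is Zariski dense.
Thus $B(k)\neq\emptyset$ for every choice of $B$.
\end{proof}

\section{A torus bundle over the projective line}

Let $M\subset\Aff^1$ be defined by a monic separable polynomial $P$ of degree at least two,
and write $L=k[\theta]$ for its coordinate ring. For each $m\in M$ choose a nonzero
\'etale $k(m)$-algebra $E_m$, and put $E=\prod_mE_m$. For $b\in L^*$, consider the variety
$W_b$ defined by
$$N_{E/L}(u)=b(s-\theta t),$$
where $s,t$ are scalar variables and $u$ is a variable in $E$. Over $\ov k$, the coordinates
of $u$ fall into groups, one for each root of $P$. Let $W_b^0$ be the smooth open subset
where $(s,t)\neq(0,0)$ and at most one coordinate in each group vanishes. We have the
morphism $x=s/t\colon W_b^0\to\Pee^1$.

\begin{lemma}\label{torsor} Let $Z\to\Pee^1$ be an admissible fibration such that, for all
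$m\in M$, each factor of $E_m$ splits $Z_m$. Put $Z_b=Z\times_{\Pee^1}W_b^0$.
\begin{enumerate}
\item[\rm (i)] The admissible fibration $Z_b\to W_b^0$ has split fibers at all points of
$x^{-1}(M)$.
\item[\rm (ii)] If every $Z_b$ satisfies {\rm (BM)}, then so does $Z$.
\end{enumerate}
\end{lemma}
\begin{proof} Let $w$ be a point over $m$, with residue field $F$. The element of
$E_m\otimes_{k(m)}F$ defined by $u$ has norm zero, so exactly one of its geometric
coordinates vanishes. This coordinate is Galois invariant and gives a $k(m)$-homomorphism
$E_m\to F$. Hence $F$ splits $Z_m$, proving (i).

Over $\Pee^1-M$, the variety $W_b^0$ is a torsor under the torus
$$T=\{(\lambda,z)\in\Gm\times R_{E/k}\Gm : N_{E/L}(z)=\lambda\}.$$
We have $H^1(k,T)=L^*/k^*N_{E/L}(E^*)$, and the $W_b^0$ restrict to all of the twists of
$W_1^0$. Thus (ii) follows from Theorem~\ref{descent}.
\end{proof}

If $\deg M=2$, then $W_b$ is the affine space of $E$, and the complement of $W_b^0$ has
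codimension at least two. So Lemma~\ref{torsor} and Theorem~\ref{harari} recover the
following result of \cite{HWW}.

\begin{proposition}\label{ranktwo} An admissible fibration over $\Pee^1$ of rank at most two
satisfies {\rm (BM)}.\qed
\end{proposition}

Suppose next that $\deg M=4$ and $E=L[\sqrt\delta]$, with $\delta\in L^*$. An element
$z\in L$ lies in the span of $1$ and $\theta$ if and only if $z/P'(\theta)$ and
$\theta z/P'(\theta)$ have trace zero. Hence $W_b$ is the cone over the base locus
$V\subset\Pee^7$ of the pencil
\begin{equation}\label{pencil}
q_\mu(u)=\Tr_{L/k}\left(\frac{(\mu-\theta)N_{E/L}(u)}{bP'(\theta)}\right)
=\sum_{i=1}^4c_i(\mu-\theta_i)u_iv_i .
\end{equation}
The second expression is over $\ov k$. The $\theta_i$ are the roots of $P$, the pair
$u_i,v_i$ is the group of coordinates belonging to $\theta_i$, and $c_i\neq0$. Every member
has rank $6$ or $8$, so the results of Section 2 apply.

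Let $V^0\subset V$ be the image of $W_b^0$. Then $W_b^0\to V^0$ is a $\Gm$-torsor, and $x$
descends to $V^0$. Geometrically, $V-V^0$ consists of sixteen coordinate three-planes, on
which all $u_iv_i$ vanish, and four irreducible threefolds, on which $u_i=v_i=0$ for one $i$
and the other three products are in fixed ratios. In particular, $V-V^0$ has codimension two,
and each of its components contains a coordinate point.

\begin{theorem}\label{rankfour} Let $Z\to\Pee^1$ be an admissible fibration which is quadratic
over a set $M$ of degree at most four and has split fibers elsewhere. Then $Z$ satisfies
{\rm (BM)}.
\end{theorem}
\begin{proof} Adding rational points and changing coordinates, we may assume that $\deg M=4$
and $M\subset\Aff^1$. Let $\delta=(\delta_m)$. By Lemma~\ref{torsor}, it suffices to prove
(BM) for $Z_V=Z\times_{\Pee^1}V^0$, for each $b$, and all fibers of $Z_V\to V^0$ are split.
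We may assume that the Brauer--Manin set of $Z_V$ is nonempty. By
Proposition~\ref{twoquadrics}, we need only find a smooth rational point on $V$.

The Brauer--Manin set of a smooth projective model of $V$ is nonempty, and the generic fiber
of $x\colon V^0\to\Pee^1$ is a torsor under $T/\Gm$. By Theorem~\ref{cycles} and the moving
lemma, every dense open subset of $V$ has a closed point of odd degree. By Springer's
theorem, the generic member of the pencil is isotropic over $k(\mu)$. By the Amer--Brumer
theorem \cite{Bru}, this is equivalent to the existence of a point $w\in V(k)$.

Suppose that $w$ is singular. Then it lies in the vertex of a unique member $q_\mu$, which is
therefore defined over $k$. Projection from $w$ maps $V$ birationally onto the quadric of
rank $6$ defined by $q_\mu$ in $\Pee^6$. This quadric has a smooth point of odd degree, so it
is rational by Springer's theorem. Hence $V$ has a smooth rational point in this case as well.
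\end{proof}

\section{Pullback to double covers}

In this section we prove parts (ii)--(iv) of the Main Theorem. The idea is to find a double
cover of $\Pee^1$, with a marked point over a variable point $x$, which splits a prescribed
set of bad fibers.

\begin{lemma}\label{covers} Let $M\subset\Aff^1$ and $L=k[\theta]$ be as above, and let
$\delta\in L^*$. Assume either that $\deg M=2$, or that $\deg M=4$ and $\delta\in k^*$. Let
$M'$ be a finite closed subset of $\Aff^1-M$. Then there is a pointed family of curves
$\psi\colon U\times\Pee^1\to\Pee^1$, with $M'\subseteq U\subseteq\Aff^1-M$, such that:
\begin{enumerate}
\item[\rm (i)] Every $\psi_x$ has degree two.
\item[\rm (ii)] The element $\delta$ is a square in the residue field of every point of
$\psi^{-1}(M)$.
\end{enumerate}
\end{lemma}
\begin{proof} Let $A=k[x,1/P(x)]$ and $\varphi=(x-\theta)^{-1}\in L\otimes A$. For
$\rho\in k^*$, we shall find $y\in L\otimes A$ and $e_0,e_1\in A$ such that
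\begin{equation}\label{identity}
\rho^2\varphi^2-\delta y^2=e_0+e_1\varphi .
\end{equation}
Put $\Delta=e_1^2+4\rho^2e_0$.

If $\deg M=2$, then $1,\varphi$ is a basis of $L\otimes A$. We take $y=1$ and use
(\ref{identity}) to define the $e_i$. As a polynomial in $\rho$, $\Delta$ has leading term
$(\varphi_1-\varphi_2)^2\rho^4$, where $\varphi_i=(x-\theta_i)^{-1}$.

If $\deg M=4$, complete the square in the characteristic polynomial of $\varphi$. This gives
$h_i,r_i\in A$ with
$$(\varphi^2+h_1\varphi+h_0)^2+r_1\varphi+r_0=0 .$$
Then (\ref{identity}) holds with
$$y=\frac{\rho^2}{2\delta}+\varphi^2+h_1\varphi+h_0,\qquad
e_1=\delta r_1-\rho^2h_1,\qquad e_0=\delta r_0-\rho^2h_0-\frac{\rho^4}{4\delta},$$
and the leading term of $\Delta$ is $-\rho^6/\delta$.

In both cases, for all but finitely many $\rho$, the functions $\Delta$ and $N_{L/k}(y)$ are
invertible on a dense open set $U$ containing $M'$. Fix such a $\rho$ and define
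$$\psi_x(\sigma:\tau)=x+\frac{2\rho\sigma\tau+e_1\tau^2}{\sigma^2+e_0\tau^2}.$$
The value at $\tau=0$ is $x$. The numerator and denominator have resultant $\Delta$, which
gives (i). At a point over $M$ we have $\psi_x=\theta$, and so by (\ref{identity})
$$0=\sigma^2+e_0\tau^2+(2\rho\sigma\tau+e_1\tau^2)\varphi
=(\sigma+\rho\varphi\tau)^2-\delta y^2\tau^2 .$$
This forces $\tau\neq0$. Since $y\neq0$, we obtain (ii).
\end{proof}

\begin{proposition}\label{step} Let $M$, $\delta$ and $M'$ be as in Lemma~\ref{covers}. Let
$Z\to\Pee^1$ be an admissible fibration with split fibers outside $M\cup M'$, such that
$k(m)(\sqrt{\delta_m})$ splits $Z_m$ for $m\in M$. Then the fibers of $\psi_x^*Z\to\Pee^1$
are split outside $\psi_x^{-1}(M')$. If $\psi_x^*Z$ satisfies {\rm (BM)} for almost all
$x\in U(k)$, then so does $Z$.
\end{proposition}
\begin{proof} The first statement follows from (ii) of Lemma~\ref{covers}. Let
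$Z'\to\Pee^1$ be the fibration attached to $\psi$ in Section 1. It is admissible by
hypothesis. By (ii) of Lemma~\ref{curves}, it is quadratic over $M$ and has split fibers
outside $M\cup M'$. For $x\in M'$ the map $\psi_x$ is dominant, so $Z'_x$ is split by (iii)
of that lemma. Hence $Z'$ satisfies (BM) by Theorem~\ref{rankfour}, and $Z$ does so by (i) of
Lemma~\ref{curves}.
\end{proof}

We can now prove (ii), (iii) and (iv), in that order. Enlarge $M_4$ by rational points with
split fibers until it has degree four, and choose the point at infinity outside the $M_i$.
Apply Proposition~\ref{step} with $M=M_4$ and $M'=M_2\cup M_1$. Pullback by $\psi_x$ at most
doubles degrees, and it preserves the properties of being quadratic and uniformly quadratic.

In case (ii), $\psi_x^*Z$ is quadratic of rank at most four, so Theorem~\ref{rankfour} applies
to it. In case (iii), it is uniformly quadratic over $\psi_x^{-1}(M_2)$ and quadratic over
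$\psi_x^{-1}(M_1)$. These sets have degrees at most four and two, so case (ii) applies. In case
(iv), it has rank at most two, so Proposition~\ref{ranktwo} applies. \qed

\section{Conics and the fifth fiber}

It remains to prove (i). When $\delta$ does not come from $k$, we replace the double covers by
conics on $V$. Keep the notation of (\ref{pencil}). For a closed subset $I\subseteq M$, put
$d_I=\prod_{m\in I}N_{k(m)/k}(\delta_m)$, and let $d=d_M$. By the usual formula for the
determinant of a trace form, every nondegenerate $q_\mu$ has discriminant $d$ modulo squares.

\begin{lemma}\label{local} Suppose that $V$ has a smooth rational point. For every place $v$
of $k$, some nondegenerate member of the pencil over $k_v$ has Witt index at least three.
\end{lemma}
\begin{proof} By Proposition~\ref{twoquadrics}, there is a point $w\in V^0(k)$ with
$x=x(w)\in\Aff^1-M$. We first check that $\Sigma_w\subset\Pee^4$ is a smooth intersection of
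two quadrics. Over $\ov k$, rescale the coordinates so that $w=(1,\dots,1)$. Up to a common
factor, $c_i=(x-\theta_i)/P'(\theta_i)$. The tangent space modulo $w$ is parametrized by
$$u_i=\frac{\xi}{x-\theta_i}+y_i,\qquad v_i=\frac{\xi}{x-\theta_i}-y_i,$$
and the restriction of $q_\mu$ is
$$\frac{\mu-x}{P(x)}\,\xi^2-\sum_ic_i(\mu-\theta_i)y_i^2 .$$
This pencil degenerates at five distinct points, which proves smoothness.

We may assume that $v$ is not complex. By a theorem of Creutz and Viray \cite{CV}, a smooth
intersection of two quadrics in $\Pee^4$ over a local field has a point over a quadratic
extension $F$. The $k_v$-points of $R_{F/k_v}\Sigma_w$ are then Zariski dense. A general one
is a pair of distinct conjugate points $p,\ov p$. The $k_v$-line joining them lies on the
member $q_\mu$ for which $\langle p,\ov p\rangle_\mu=0$, and together with $w$ it gives a
totally isotropic three-dimensional subspace. The value of $\mu$ is a nonconstant function
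of the pair, because no $\langle\ ,\ \rangle_\mu$ vanishes on $\Sigma_w\times\Sigma_w$. So we
can arrange that $\mu\notin M$.
\end{proof}

To pass from local to global we use Theorem~\ref{rankfour} once more.

\begin{lemma}\label{global} Suppose that $V$ has a smooth rational point, that no $\delta_m$
is a square, and that $d_I$ is not a square for any $I\subset M$ of degree two. Then there is a
$\lambda\in\Pee^1(k)-M$ such that $q_\lambda$ has Witt index at least three.
\end{lemma}
\begin{proof} Let $G\to\Pee^1$ be a completion of the family, over $\Pee^1-M$, of the varieties
of totally isotropic three-dimensional subspaces for $q_\mu$. These are projective homogeneous
varieties. They satisfy the Hasse principle, by the Hasse--Minkowski theorem, and they are
rational when they have a rational point. Thus $G$ is admissible.

Over the completed local ring at $m\in M$, with uniformizer $\pi$, we have
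$$q_\mu\cong\pi c\,\langle1,-\delta_m\rangle\perp q'',$$
where $c$ is a unit and $q''$ is unimodular of rank six and signed discriminant $d\delta_m$.
Let $\ov q''$ be its reduction. Over $k(m)(\sqrt{\delta_m})$, the first summand becomes
hyperbolic, and the variety of isotropic planes for $\ov q''$ is geometrically integral. Over
$k(m)(\sqrt{d\delta_m})$, the variety of maximal isotropic subspaces for $\ov q''$ has a
geometrically integral component. In either case, take a complete discrete valuation ring $R$
with uniformizer $\pi$ whose residue field is the function field of this variety or component.
By Hensel's lemma, $q_\mu$ has Witt index at least three over the fraction field of $R$. By
Lemma~\ref{criterion}, both $k(m)(\sqrt{\delta_m})$ and $k(m)(\sqrt{d\delta_m})$ split $G_m$.

So $G$ satisfies (BM) by Theorem~\ref{rankfour}, and it has points over all completions by
Lemma~\ref{local}. We shall show that its unramified Brauer group consists of constant
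classes. It will follow that $G(k)$ is Zariski dense, which proves the lemma.

The generic fiber is geometrically rational, and its geometric Picard group is a permutation
module. Hence an unramified class comes from some $\alpha\in\Br k(\mu)$. The residue of
$\alpha$ at a closed point dies in every field which splits the fiber there. Let $I$ be the
set of points where the residue is nonzero. Then $I\subseteq M$, and at $m\in I$ the residue
equals both $\delta_m$ and $d\delta_m$. In particular $d$ is a square in $k(m)$. By Faddeev's
reciprocity law, $d_I$ is a square.

Our hypotheses now exclude $\deg I=1,2$. If $\deg I=3$, then $I$ has a point of odd degree, so
$d$ is a square in $k$. Then $\delta_m=d/d_I$ is a square at the remaining point of $M$, a
contradiction. If $I=\emptyset$, then $\alpha$ is constant.

Finally, suppose that $I=M$. Then $d$ is a square, and the Clifford invariant of $q_\mu$ has
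the same residues as $\alpha$, so the two differ by a constant. Over $k(G)$, the form $q_\mu$
has trivial discriminant and Witt index at least three, and so is hyperbolic. Hence $\alpha$
becomes constant on $G$.
\end{proof}

\begin{lemma}\label{conics} Suppose that $q_\lambda$ is nondegenerate of Witt index at least
three over $k$. Let $\beta$ be a point of the scheme $V^0$ with $x(\beta)\notin M$. Then there
is a pointed family of curves $e\colon U\times\Pee^1\to V^0$, with $\beta\in U$, such that
every $x\circ e_w$ has degree four.
\end{lemma}
\begin{proof} Apply Lemma~\ref{project} over $k(\beta)$, with $w=\beta$ and $\mu=\lambda$. All
coordinates of $w$ are nonzero, so $\Pee(w^\perp)$ contains no coordinate point. It therefore
meets $V-V^0$ in dimension at most two. Hence the complement of $j_\lambda^{-1}(V^0)$ has
codimension at least two in the smooth fourfold $Q_\lambda$. By homogeneity, a general line on
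$Q_\lambda$ lies in $j_\lambda^{-1}(V^0)$.

Let $\Lambda\not\subset w^\perp$ be a totally isotropic three-dimensional subspace for
$q_\lambda$. Then $\Lambda\cap w^\perp$ defines a line on $Q_\lambda$. Every line arises in
this way: complete $w$ to a hyperbolic pair $w,w'$, lift the line to the orthogonal complement
of this pair, and adjoin $w'$. The variety of all $\Lambda$ is geometrically irreducible and
its $k$-points are Zariski dense. So we can choose $\Lambda$, defined over $k$, whose line lies
in $j_\lambda^{-1}(V^0)$.

Keeping $\Lambda$ fixed, let $w$ vary in a neighborhood $U$ of $\beta$ on which this condition
continues to hold. The line $\Pee(\Lambda\cap w^\perp)$ avoids $\Sigma_w$, so it is not
contained in $H_\lambda$. It meets $H_\lambda$ in one point, which $j_\lambda$ sends to $w$.
After shrinking $U$ around $\beta$, we identify this family of pointed lines with
$U\times(\Pee^1,0)$, and $j_\lambda$ defines $e$. Both $e_w$ and $x$ are given by quadratic
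forms without common zeros, so their composite has degree four.
\end{proof}

We now prove (i) for an admissible fibration $Z$. By Theorem~\ref{rankfour}, we may assume that
$M=M_4$ has degree four, that $M_1$ is a rational point $m_1$, and that no $\delta_m$ is a
square. Choose the point at infinity outside $M\cup M_1$.

Suppose first that $d_I$ is a square for some $I\subset M$ of degree two. By Hilbert's Theorem
90, the restriction of $\delta$ to $I$ is an element of $k^*$ times a square, so $Z$ is
uniformly quadratic over $I$. Apply Proposition~\ref{step} to the set $M-I$ of degree two, with
$M'=I\cup M_1$. The fibrations $\psi_x^*Z$ satisfy (BM) by case (ii) of the Main Theorem, and
hence so does $Z$.

Suppose that there is no such $I$. By Lemma~\ref{torsor}, it suffices to treat
$Z_V=Z\times_{\Pee^1}V^0$ for each $b$. As in the proof of Theorem~\ref{rankfour}, we may
assume that $V$ has a smooth rational point. The only point of codimension one at which $Z_V$
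can have a non-split fiber is the generic point $\beta$ of the irreducible divisor
$x^{-1}(m_1)$. Lemmas~\ref{global} and \ref{conics} provide a pointed family $e$ defined at
$\beta$. Let $Z_V'\to V^0$ be the associated fibration.

By (ii) and (iii) of Lemma~\ref{curves}, $Z_V'$ is split in codimension one. Its fiber over a
general $w\in V^0(k)$ is birational to $e_w^*Z_V$. This is an admissible fibration over
$\Pee^1$ which is quadratic over $(x\circ e_w)^{-1}(m_1)$, a set of degree at most four, and has
split fibers elsewhere. By Theorem~\ref{rankfour}, $Z_V'$ is admissible. It satisfies (BM) by
Proposition~\ref{twoquadrics}, and hence so does $Z_V$, by (i) of Lemma~\ref{curves}. This
completes the proof of the Main Theorem. \qed

\section{Bases of higher dimension and examples}

Part (i) extends to projective spaces of any dimension.

\begin{proposition} Let $Z\to\Pee^n$ be an admissible fibration, and let $D$ be the closure of
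the set of points of codimension one with non-split fiber. Suppose that each of these fibers is
split by a quadratic extension of the residue field. If $\deg D\leq4$, or if $\deg D=5$ and $D$
contains a hyperplane defined over $k$, then $Z$ satisfies {\rm (BM)}.
\end{proposition}
\begin{proof} There is a closed set $S$ of codimension at least two such that the fibers are
split outside $D\cup S$, and are split by extensions of degree at most two over $D-S$. Choose a
rational point $p\notin D\cup S$, and take a hyperplane through $p$ as the hyperplane at
infinity. The lines joining the points of $\Aff^n$ to $p$ form a pointed family of curves.

None of these lines lies in $D\cup S$, so the fibers of $Z'$ over $\Aff^n$ are split, by (iii)
of Lemma~\ref{curves}. A general one avoids $S$, so $Z'$ is admissible by (i) of the Main
Theorem. We conclude by Theorem~\ref{harari} and (i) of Lemma~\ref{curves}.
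\end{proof}

\smallskip
\noindent\textbf{Six fibers.} Case (ii) applies to every conic bundle over $\Pee^1$ with six
degenerate geometric fibers, provided that a Galois-stable set of four of them is split by one
quadratic extension of $k$. It also applies to the threefolds
$$y_1^2-a_1z_1^2=P_4(t),\qquad y_2^2-a_2z_2^2=P_2(t),$$
where $a_1,a_2\in k^*$ are arbitrary, $\deg P_i=i$, and $P_4P_2$ is separable.

\smallskip
\noindent\textbf{Seven fibers.} Suppose that $P_4(0)P_2(0)\neq0$, let $a_3\in k^*$, and add to
these two equations the family of quadric surfaces
$$x_0^2-a_3x_1^2+tx_2^2+t(t-a_3)x_3^2=0 .$$
The only fiber of this family which can fail to be split is the one over $t=0$, and it is split
by $k(\sqrt{a_3})$. The smooth fibers of the resulting fivefold over $\Pee^1$ are products of
quadrics, so it satisfies (BM) by case (iii). The same remains true after taking the fiber
product with any admissible fibration over $\Pee^1$ all of whose fibers are split.

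\begin{thebibliography}{99}

\bibitem{BS} T. Browning and D. Schindler, \emph{Strong approximation and a conjecture of
Harpaz and Wittenberg}, Int. Math. Res. Not. (2019).

\bibitem{Bru} A. Brumer, \emph{Remarques sur les couples de formes quadratiques}, C. R. Acad.
Sci. Paris \textbf{286} (1978).

\bibitem{CT1} J.-L. Colliot-Th\'el\`ene, \emph{Surfaces rationnelles fibr\'ees en coniques de
degr\'e $4$}, S\'eminaire de Th\'eorie des Nombres, Paris 1988--1989, Birkh\"auser, 1990.

\bibitem{CT2} J.-L. Colliot-Th\'el\`ene, \emph{Retour sur l'arithm\'etique des intersections de
deux quadriques}, J. Reine Angew. Math. \textbf{806} (2024).

\bibitem{CTPS} J.-L. Colliot-Th\'el\`ene, A. P\'al and A. Skorobogatov, \emph{Pathologies of the
Brauer--Manin obstruction}, Math. Z. \textbf{282} (2016).

\bibitem{CTSSD} J.-L. Colliot-Th\'el\`ene, J.-J. Sansuc and P. Swinnerton-Dyer,
\emph{Intersections of two quadrics and Ch\^atelet surfaces I, II}, J. Reine Angew. Math.
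\textbf{373}, \textbf{374} (1987).

\bibitem{CTSk} J.-L. Colliot-Th\'el\`ene and A. Skorobogatov, \emph{Descent on fibrations over
$\Pee^1_k$ revisited}, Math. Proc. Cambridge Philos. Soc. \textbf{128} (2000).

\bibitem{CV} B. Creutz and B. Viray, \emph{Quadratic points on intersections of two quadrics},
Algebra Number Theory \textbf{17} (2023).

\bibitem{GHS} T. Graber, J. Harris and J. Starr, \emph{Families of rationally connected
varieties}, J. Amer. Math. Soc. \textbf{16} (2003).

\bibitem{Ha1} D. Harari, \emph{M\'ethode des fibrations et obstruction de Manin}, Duke Math. J.
\textbf{75} (1994).

\bibitem{Ha2} D. Harari, \emph{Fl\`eches de sp\'ecialisations en cohomologie \'etale et
applications arithm\'etiques}, Bull. Soc. Math. France \textbf{125} (1997).

\bibitem{HWW} Y. Harpaz, D. Wei and O. Wittenberg, \emph{Rational points on fibrations with few
non-split fibres}, J. Reine Angew. Math. \textbf{791} (2022).

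\bibitem{HW1} Y. Harpaz and O. Wittenberg, \emph{On the fibration method for zero-cycles and
rational points}, Ann. of Math. \textbf{183} (2016).

\bibitem{HW2} Y. Harpaz and O. Wittenberg, \emph{Z\'ero-cycles sur les espaces homog\`enes et
probl\`eme de Galois inverse}, J. Amer. Math. Soc. \textbf{33} (2020).

\bibitem{HB} D. R. Heath-Brown, \emph{Zeros of pairs of quadratic forms}, J. Reine Angew. Math.
\textbf{739} (2018).

\bibitem{Ma} L. Matthiesen, \emph{On the square-free representation function of a norm form and
nilsequences}, J. Inst. Math. Jussieu \textbf{17} (2018).

\bibitem{SS} P. Salberger and A. Skorobogatov, \emph{Weak approximation for surfaces defined by
two quadratic forms}, Duke Math. J. \textbf{63} (1991).

\bibitem{Sh} A. Shute, \emph{Polynomials represented by norm forms via the beta sieve}, preprint
(2022).

\bibitem{Sk1} A. Skorobogatov, \emph{Descent on fibrations over the projective line}, Amer. J.
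Math. \textbf{118} (1996).

\bibitem{Sk2} A. Skorobogatov, \emph{Torsors and Rational Points}, Cambridge University Press,
2001.

\bibitem{SD} P. Swinnerton-Dyer, \emph{Rational points on some pencils of conics with $6$
singular fibres}, Ann. Fac. Sci. Toulouse Math. \textbf{8} (1999).

\end{thebibliography}

\end{document}
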